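\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\gon}{\operatorname{gon}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ci}{\operatorname{Ci}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tG}{\widetilde G}

\begin{document}

\title[Gonality of circulants and periodic graphs]
      {The gonality of large circulants\\ and other quotients of periodic graphs}
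\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the divisorial gonality of the circulant graph $\Ci_n(J)$
  with $\gcd J=1$ equals $2\sum_{j\in J}j^2$ once $n$ exceeds an explicit bound.
  This settles the stabilization problem left open by Cenek et al.\
  and shows that their upper bound is attained.
  The proof takes place in an infinite periodic cover,
  where chips can travel far only in packets whose size is the flux
  of a primitive integer harmonic function.
  It applies to all periodic graphs and to the higher gonalities.
  We obtain thresholds of optimal order for the Harary graphs
  and for the circulants with two jumps,
  and we determine the gonality of every $4$-regular abelian Cayley graph
  $\operatorname{Cay}(A,\{\pm s_1,\pm s_2\})$ up to an absolute constant factor.
\end{abstract}

\maketitle

\section{Introduction}
All graphs here are connected and loopless, and may have multiple edges.
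The valence $\val(x)$ of a vertex $x$ is always finite.
The \emph{Laplacian} of a function $f$ on the vertices is
\[
  \Delta f(x)=\sum_{y\sim x}\bigl(f(y)-f(x)\bigr),
\]
with one term for each edge at $x$, and $f$ is \emph{harmonic} if $\Delta f=0$.

A \emph{divisor} on a finite graph $G$ is a function $D\colon V(G)\to\ZZ$.
We think of $D(x)$ as a number of chips on $x$,
and the \emph{degree} $\deg D$ is the total number of chips.
A vertex \emph{fires} by sending one chip along each of its edges.
Two divisors $D$ and $D'$ are \emph{equivalent} if firings lead from one to the other,
that is, if $D'-D=\Delta f$ for an integer-valued function $f$.
We identify a vertex with the divisor that has a single chip on it.
The divisor $D$ has \emph{rank at least $r$} if for all vertices $q_1,\ldots,q_r$,
not necessarily distinct, it is equivalent to some $D'\ge q_1+\cdots+q_r$.
For $r\ge1$, the least degree of such a divisor is the \emph{$r$th gonality} $\gon_r(G)$,
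and $\gon(G)=\gon_1(G)$ is the \emph{gonality} of $G$.

\begin{remark}
  Putting one chip on each vertex shows that $\gon(G)\le|V(G)|$.
  Gonality can increase on passing to a subgraph~\cite{Hendrey},
  so there is no evident reason for it to be monotone along a family of growing graphs.
\end{remark}

The rank of a divisor is due to Baker and Norine~\cite{BN07}.
Gonality was defined by Baker~\cite{Baker},
who used it to bound the gonality of algebraic curves from below.
It is NP-hard to compute~\cite{GSW}.
Exact values are usually obtained by matching a divisor with one of two lower bounds,
the treewidth~\cite{DG} or the stronger scramble number~\cite{HJJS}.
This works for grids, prisms and toroidal grids, but it fails for circulants.

For a finite set $J$ of positive integers and $n>2\max J$,
the \emph{circulant} $\Ci_n(J)$ has vertex set $\ZZ/n\ZZ$,
with $i\sim i\pm j$ for $j\in J$.
Cenek, Ferguson, Gebre, Marcussen, Meintjes, Morrison, Ostermeyer and Ramakrishna
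proved in~\cite[Theorem~1.1]{Cenek} that
\begin{equation}\label{eq:cenek}
  \gon(\Ci_n(J))\le 2\sum_{j\in J}j^2 .
\end{equation}
They left open whether the gonality is eventually constant in $n$,
and whether it reaches this bound.
For $J=\{1,\ldots,k\}$ they proved that it is eventually constant,
without finding the value or a threshold.
For $J=\{1,2\}$ they found the value $10$ by computer,
and showed that the scramble number is at most $6$.
They also explain why $J=\{1,2,3\}$ is beyond exhaustive search.

We answer both questions with a lower bound that holds for quotients of any periodic graph.
Let $\tG$ be an infinite graph with an automorphism $\sigma$
that has finitely many vertex orbits, all of them infinite.
Up to an additive constant, $\tG$ has one harmonic function $h\colon V(\tG)\to\ZZ$
that increases by a positive constant under $\sigma$
and whose differences have greatest common divisor $1$.
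We call $h(x)$ the \emph{level} of $x$.
The \emph{flux} of $\tG$ is the sum $\Phi$ of $h(y)-h(x)$
over the edges $xy$ with $h(x)\le 0<h(y)$.
A \emph{shift by $n$} is an automorphism that commutes with $\sigma$
and raises every level by $n$.

\begin{mainthm}[Theorem~\ref{thm:periodic}]\label{thm:A}
  For every periodic graph $\tG$ there is a constant $L$ with the following property.
  If $r\ge1$ and $\tau$ is a shift by $n\ge 36(r+1)L\Phi$, then
  \[
    \gon_r(\tG/\langle\tau\rangle)\ge(r+1)\Phi .
  \]
  Equality holds if every vertex of $\tG$ has a neighbor on another level.
\end{mainthm}

To prove this, we lift an equivalence $D'-D=\Delta f$ to $\tG$.
An $\ell^2$ estimate shows that $f$ is an integer affine function of $h$
away from a few short gaps.
Each gap gains or loses a multiple of $\Phi$ chips,
so sending a chip to a place far from the others costs $\Phi$ chips.
Serving $r$ such places costs $r\Phi$ chips,
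and a congruence for their first moment forces $\Phi$ more.

Several ingredients have earlier sources.
The divisors that attain the bound are pulled back from a cycle,
in the manner of the harmonic morphisms of~\cite{BN09}.
For circulants and $r=1$ they are the divisors of~\cite{Cenek}.
Kalinin and Shkolnikov~\cite[Lemma~6.2]{KS} show that an integer-valued function is affine
by showing that its second differences are small, and we use integrality in the same way.
Kim, Kim and Lee~\cite[Lemma~4.7]{KKL} obtain explicit thresholds for zero forcing
by bounding the width of a piece of the cover linearly in a count attached to that piece.
Lemma~\ref{lem:gap} applies this technique with chips as the count.

The constant $L$ is explicit for the following three families.
We have not tried to optimize the numerical factors.

For the circulants, let $J$ have $k$ elements and $\gcd J=1$, and let $\Phi=\sum_{j\in J}j^2$.
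We prove that $\gon_r(\Ci_n(J))=(r+1)\Phi$ for all $n\ge576(r+1)k\Phi\max J$
(Theorem~\ref{thm:circulant}).
Thus \eqref{eq:cenek} is an equality for large $n$.
As far as we know, this was established only for the cycle $J=\{1\}$
and for $J=\{1,2\}$~\cite[Theorem~1.3]{Cenek}.

For the Harary graphs $H_{m,n}$ of valence $m=2k$ or $m=2k+1$,
we prove that the gonality is $k(k+1)(2k+1)/3$ or $2k(k+1)(2k+1)/3$, respectively,
for all $n\ge 28800k^3$ (Theorem~\ref{thm:harary}).
The order $k^3$ cannot be lowered, as observed for even $m$ in~\cite[Section~4]{Cenek}.
The values for $m=3$ and $m=4$ are in~\cite{Cenek}, and those for $m\ge5$ are new.

For the twisted tori $\ZZ^2/\Lambda$, which include the $4$-regular circulants,
we find the order of the gonality with no assumption on the size (Theorem~\ref{thm:tori}).
If there are $\nu$ vertices and $\lambda$ is a shortest nonzero vector of $\Lambda$, it is
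\[
  \min\bigl\{|\lambda|^2/\gcd(\lambda),\ \nu/|\lambda|\bigr\}.
\]
The exact value was known for the untwisted toroidal grids~\cite{HJJS}.
It follows that the threshold for circulants has the right order when $|J|=2$,
and that the largest gonality of a $4$-regular circulant on $n$ vertices has order $n^{2/3}$
(Corollary~\ref{cor:two}).

\section{Heights and Fluxes}\label{sec:heights}

Here we define the flux and show that it gives an upper bound on every gonality.

\begin{definition}
  A \emph{periodic graph} is an infinite graph $\tG$ together with an automorphism $\sigma$
  whose vertex orbits are infinite and finite in number. We write $V=V(\tG)$.
  A \emph{height function} is a harmonic function $h\colon V\to\ZZ$ such that
  $h\circ\sigma=h+c$ for an integer $c>0$,
  and the differences $h(x)-h(y)$ have greatest common divisor $1$.
\end{definition}

The next lemma is the one-dimensional case of the harmonic realization
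of a periodic graph~\cite{KotaniSunada}.

\begin{lemma}\label{lem:height}
  A periodic graph has a height function, unique up to an additive constant.
\end{lemma}
\begin{proof}
  On $\sigma$-invariant rational functions, $\Delta$ acts as the Laplacian
  of the finite connected graph $\tG/\langle\sigma\rangle$.
  So its kernel consists of the constants,
  and its image consists of the functions that sum to zero over the orbits.

  Choose $h_0\colon V\to\ZZ$ with $h_0\circ\sigma=h_0+1$.
  Then $\Delta h_0$ is invariant, and it sums to zero over the orbits
  because the two directions of each edge cancel.
  Hence $\Delta h_0=\Delta u$ for an invariant rational function $u$.
  The differences of $h_0-u$ generate a group of the form $\frac1c\ZZ$,
  and $c(h_0-u)$ is a height function after adding a constant.
  If $h$ and $h'$ are height functions with constants $c$ and $c'$,
  then $h/c-h'/c'$ is invariant and harmonic, hence constant.
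  The condition on the differences then gives $c=c'$.
\end{proof}

Fix a height function $h$.
Let $B$ be the maximum valence of $\tG$,
and let the \emph{span} $N$ be the maximum of $|h(x)-h(y)|$ over all edges $xy$.
Intervals are always intervals of integers, and $|I|$ is the number of elements of $I$.
We write $V(s,t]=\{x\in V:s<h(x)\le t\}$, and similarly for other intervals.
For a function $D$ on $V$, let $D(I)$ be the sum of $D(x)$ over all $x$ with $h(x)\in I$.

An edge $xy$ \emph{crosses} $t$ if $h(x)\le t<h(y)$.
Let $\theta$ be a function on directed edges with $\theta(y,x)=-\theta(x,y)$,
and let $\theta_t$ be the sum of $\theta(x,y)$ over the edges crossing $t$, directed upward.
Edges with both ends in $V(s,t]$ cancel, so for $s<t$,
\begin{equation}\label{eq:div}
  \sum_{x\in V(s,t]}\ \sum_{y\sim x}\theta(x,y)=\theta_t-\theta_s .
\end{equation}
For $\theta(x,y)=h(y)-h(x)$ the left side vanishes.
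Thus $\theta_t$ is a positive integer independent of $t$, which is the \emph{flux} $\Phi$.

\begin{example}\label{ex:line}
  Let $\gcd J=1$, and let $\tG$ have vertex set $\ZZ$, with $i\sim i\pm j$ for $j\in J$
  and $\sigma(i)=i+1$.
  Then $h(i)=i$ is a height function and $N=\max J$.
  Exactly $j$ edges of length $j$ cross each level, so $\Phi=\sum_{j\in J}j^2$.
\end{example}

Let $\tau$ be a \emph{shift by $n\ge1$}, that is,
an automorphism commuting with $\sigma$ such that $h\circ\tau=h+n$.
The quotient $G=\tG/\langle\tau\rangle$ has the orbits of vertices and edges
as its vertices and edges, with loops deleted.
We identify functions on $G$ with $\tau$-invariant functions on $\tG$,
which is compatible with $\Delta$.
Each set $V(s,s+n]$ contains exactly one lift of each vertex of $G$.

\begin{definition}
  A function $f\colon V\to\ZZ$ is \emph{affine} on $X\subseteq V$
  if $f=mh+\beta$ on $X$ for some integers $m$ and $\beta$.
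  A level $t\in\ZZ$ is \emph{regular} for $f$
  if $f$ is affine on the \emph{window} $W_t=V(t-N,t+N]$, and \emph{irregular} otherwise.
\end{definition}

The window $W_t$ contains both ends of every edge crossing $t$.
So at a regular level the two integers are determined, and we call them $m_t$ and $\beta_t$.

\begin{lemma}\label{lem:charge}
  If $s<t$ are regular for $f$, then
  \[
    \sum_{x\in V(s,t]}\Delta f(x)=(m_t-m_s)\Phi .
  \]
  If $f$ is $\tau$-invariant and $s$ is regular, then
  \[
    \sum_{x\in V(s,s+n]}h(x)\,\Delta f(x)\equiv0\pmod{n\Phi}.
  \]
\end{lemma}
\begin{proof}
  For the first formula, apply \eqref{eq:div} to $\theta(x,y)=f(y)-f(x)$,
  for which $\theta_t=m_t\Phi$ at a regular level.
  For the second, take $\theta(x,y)=h(x)f(y)-f(x)h(y)$.
  Then $\sum_{y\sim x}\theta(x,y)=h(x)\Delta f(x)$ since $h$ is harmonic,
  and $\theta_t=-\beta_t\Phi$ at a regular level.
  By invariance, $s+n$ is regular with $\beta_{s+n}=\beta_s-m_sn$.
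  So the sum equals $m_sn\Phi$.
\end{proof}

\begin{proposition}\label{prop:upper}
  If every vertex of $\tG$ has a neighbor on another level,
  then $\gon_r(G)\le(r+1)\Phi$ for every $r\ge1$ and every shift.
\end{proposition}
\begin{proof}
  For $t\in\ZZ$, let $P_t=\Delta\max\{h-t,0\}$.
  This is nonnegative, being the Laplacian of a maximum of harmonic functions.
  It vanishes where $|h-t|\ge N$, and its total is $\Phi$ by Lemma~\ref{lem:charge}.
  A vertex $x$ on level $t$ has a neighbor on another level,
  hence one on a higher level since $\Delta h(x)=0$. Thus $P_t(x)\ge1$.
  So $Q_t=\sum_{p\in\ZZ}P_{t+pn}$ is a nonnegative divisor of degree $\Phi$ on $G$,
  with a chip on every vertex of level $t$.

  For $\psi\colon\ZZ\to\ZZ$, write $\psi''(t)=\psi(t+1)-2\psi(t)+\psi(t-1)$.
  On a finite interval, $\psi$ differs by an affine function from
  the sum of $\psi''(t)\max\{\,\cdot-t,0\}$ over the interior points $t$. Therefore
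  \[
    \Delta(\psi\circ h)=\sum_{t\in\ZZ}\psi''(t)P_t .
  \]
  Given vertices $q_1,\ldots,q_r$, let $t_i$ be the level of a lift of $q_i$,
  and let $t_0=-(t_1+\cdots+t_r)$.
  Let $a(t)$ be the number of $i\in\{0,\ldots,r\}$ with $t_i\equiv t\pmod n$,
  reduced by $r+1$ if $n$ divides $t$.
  Choose $\psi\colon\ZZ\to\ZZ$ with $\psi''=a$.
  Since $\sum_{t=1}^na(t)=0$, the difference $\psi(t+n)-\psi(t)$ is constant,
  and modulo $n$ it equals $-\sum_{t=1}^nt\,a(t)\equiv0$.
  After subtracting an integer linear function, we may thus assume that $\psi$ has period $n$.
  Then
  \[
    (r+1)Q_0+\Delta(\psi\circ h)=Q_{t_0}+\cdots+Q_{t_r}\ge q_1+\cdots+q_r .
  \]
  Hence $(r+1)Q_0$ has rank at least $r$.
\end{proof}

\section{Gaps}\label{sec:gaps}

We continue with $\tG$, a shift $\tau$ by $n$, and $G=\tG/\langle\tau\rangle$.
The lower bound rests on a single hypothesis, which the later sections verify.

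\begin{definition}\label{def:rigid}
  A function $f\colon V\to\ZZ$ is \emph{admissible} if $|\Delta f|\le B$ everywhere and either
  \begin{enumerate}
    \item[(i)] $f$ is $\tau$-invariant, or
    \item[(ii)] $f$ is affine on $V(-\infty,-T]$ and affine on $V[T,\infty)$ for some $T$.
  \end{enumerate}
  In case (i), vertices and edges are counted modulo $\tau$ and levels modulo $n$,
  in all sums and norms.
  For a positive integer $L$, the pair $(\tG,\tau)$ is \emph{$L$-rigid}
  if among any $L$ consecutive levels there is one that contains a vertex,
  and every admissible $f$ has at most $L\|\Delta f\|_1$ irregular levels.
\end{definition}

An admissible function satisfies
\begin{equation}\label{eq:l2l1}
  \|\Delta f\|_2^2\le B\|\Delta f\|_1 ,
\end{equation}
so rigidity can be proved by $\ell^2$ estimates.
Call a divisor $D$ on $G$ \emph{tame} if $0\le D(x)\le B$ for all $x$.
If $D$ and $D'$ are tame and $D'-D=\Delta f$, then $f$ is admissible.
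A theorem of Bj\"orner, Lov\'asz and Shor~\cite{BLS} supplies tame divisors,
and we include its short proof.

\begin{lemma}\label{lem:tame}
  Let $D$ have rank at least $r$ and degree less than $|E(G)|$.
  For any distinct vertices $q_1,\ldots,q_j$ with $0\le j\le r$,
  the divisor $D$ is equivalent to a tame divisor with a chip on each $q_i$.
\end{lemma}
\begin{proof}
  Start with a nonnegative divisor equivalent to $D-q_1-\cdots-q_j$,
  and keep firing any vertex $x$ that has at least $\val(x)$ chips.
  Suppose this never stops.
  If a vertex fires infinitely often then so do its neighbors, so every vertex fires.
  Consider a moment when all have fired.
  For each edge, the end whose last firing came earlier
  still holds a chip that it received along that edge.
  This gives at least $|E(G)|$ chips, a contradiction.
  So the process stops with fewer than $B$ chips on each vertex.
  Now add $q_1+\cdots+q_j$.
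\end{proof}

From now until Theorem~\ref{thm:lower},
we assume that $(\tG,\tau)$ is $L$-rigid and that $d\ge1$ satisfies
\begin{equation}\label{eq:small}
  8Ld<n .
\end{equation}
Then $|V(G)|\ge n/L>8d$, so $|E(G)|>d$ and Lemma~\ref{lem:tame} applies in degree $d$.

Let $D$ and $D'$ be tame divisors of degree $d$ with $D'-D=\Delta f$.
At most $2Ld$ levels modulo $n$ are irregular for $f$.
A \emph{gap} is an interval $(s,t]$, where $s<t$ are consecutive regular levels.
The gaps form a partition of $\ZZ$ with period $n$,
and each has at most $2Ld+1\le n$ elements.
The \emph{gain} of a gap $I$ is $e(I)=D'(I)-D(I)$.

\begin{lemma}\label{lem:gap}
  For every gap $I$, the gain $e(I)$ is a multiple of $\Phi$, and
  \[
    |I|\le L\bigl(D(I)+D'(I)\bigr)+1 .
  \]
\end{lemma}
\begin{proof}
  The first statement is Lemma~\ref{lem:charge}.
  For the second, let $I=(s,t]$ and define a function on $\tG$ by
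  \[
    f_I(x)=\begin{cases}
      m_sh(x)+\beta_s&\text{if }h(x)\le s,\\
      f(x)&\text{if }s<h(x)\le t,\\
      m_th(x)+\beta_t&\text{if }h(x)>t.
    \end{cases}
  \]
  Since $s$ and $t$ are regular, $f_I=f$ on $V(s-N,t+N]$,
  and $f_I$ is affine on $V(-\infty,s+N]$ and on $V(t-N,\infty)$.
  Hence $\Delta f_I$ equals $D'-D$ on $V(s,t]$ and vanishes elsewhere.
  So $f_I$ is admissible of type (ii), with $\|\Delta f_I\|_1\le D(I)+D'(I)$.
  The $|I|-1$ levels strictly between $s$ and $t$ have their windows in $V(s-N,t+N]$,
  so they are irregular for $f_I$.
  Rigidity gives the bound.
\end{proof}

\begin{definition}
  A level is \emph{crowded} for $D$ if it lies in a finite interval $I$ with $|I|\le4L\,D(I)$.
\end{definition}

\begin{lemma}\label{lem:crowded}
  At most $8Ld$ levels modulo $n$ are crowded for $D$.
\end{lemma}
\begin{proof}
  If $|I|\ge n$, then $D(I)\le2d|I|/n<|I|/(4L)$ by \eqref{eq:small}.
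  So the intervals in the definition project injectively to arcs of $\ZZ/n\ZZ$.
  Among three arcs through a point, one lies in the union of the other two.
  Hence a minimal family of these arcs that covers the crowded levels
  covers no point more than twice.
  Its total length is at most $4L\cdot2d$.
\end{proof}

The next lemma says that a chip can reach an uncrowded level
only in the company of at least $\Phi-1$ others.

\begin{lemma}\label{lem:packet}
  Suppose $y$ is not crowded for $D$,
  and $q\in V$ satisfies $y\le h(q)<y+L$ and $D'(q)\ge1$.
  Let $I$ be the gap containing $h(q)$.
  Then $e(I)\ge\Phi$, and $I\cup\{y\}$ lies in an interval with at most $3L\,e(I)$ elements.
\end{lemma}
\begin{proof}
  Write $M=D(I)$ and $e=e(I)$, and let $I^+$ be the least interval containing $I$ and $y$.
  Then $|I^+|\le|I|+L-1$.
  Since $y$ is not crowded, Lemma~\ref{lem:gap} gives
  \[
    4LM<|I^+|\le L(2M+e+1).
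  \]
  Hence $e\ge2M$.
  Also $M+e=D'(I)\ge1$, so $e\ge1$, and $e\ge\Phi$ because $\Phi$ divides $e$.
  Finally, $|I^+|\le L(2e+1)\le3Le$.
\end{proof}

For a level $y$, let $U(y)=[y-3L\Phi,\,y+3L\Phi]$.
Distances between levels are measured modulo $n$.

\begin{lemma}\label{lem:place}
  Let $D$ be tame, of rank at least $r$ and degree $d<(r+1)\Phi$.
  Let $y_1,\ldots,y_r$ be uncrowded levels at pairwise distance at least $12L\Phi$.
  Then $D$ is equivalent to a tame divisor $D'$ with $D'(U(y_i))\ge\Phi$ for all $i$.
\end{lemma}
\begin{proof}
  Choose $q_i\in V$ with $y_i\le h(q_i)<y_i+L$.
  These vertices have distinct images in $G$,
  so Lemma~\ref{lem:tame} gives a tame $D'$ with a chip on each.
  Consider the gaps in one period.
  For such a gap $I$, let $j(I)$ be the number of $i$ with $h(q_i)\in I+n\ZZ$,
  so that $\sum_Ij(I)=r$.

  If $j(I)=1$, then $e(I)\ge\Phi$ by Lemma~\ref{lem:packet}.
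  If $j=j(I)\ge2$, then $|I|>11(j-1)L\Phi$, and the same lemma gives
  $e(I)>3(j-1)\Phi\ge(j+1)\Phi$.
  The gains of the gaps with $j(I)\ge1$ add up to at most $\deg D'<(r+1)\Phi$.
  Therefore each of these gaps has $j(I)=1$ and $e(I)=\Phi$.
  By Lemma~\ref{lem:packet}, the gap containing $h(q_i)$ then lies in $U(y_i)$,
  and it carries at least $\Phi$ chips of $D'$.
\end{proof}

\begin{theorem}\label{thm:lower}
  Suppose $(\tG,\tau)$ is $L$-rigid, where $\tau$ is a shift by $n$,
  and let $G=\tG/\langle\tau\rangle$. Then
  \begin{enumerate}
    \item[(a)] $\gon(G)\ge\min\{\Phi,\ n/(8L)\}$, and
    \item[(b)] $\gon_r(G)\ge(r+1)\Phi$ whenever $n\ge36(r+1)L\Phi$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For (a), suppose $d=\gon(G)<n/(8L)$.
  Take a tame divisor $D$ of degree $d$ and rank at least $1$.
  By Lemma~\ref{lem:crowded} some level $y$ is not crowded.
  Choose $q$ with $y\le h(q)<y+L$, and an equivalent tame divisor $D'$ with a chip on $q$.
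  By Lemma~\ref{lem:packet}, $D'$ has at least $\Phi$ chips, so $d\ge\Phi$.

  For (b), let $K=(r+1)L\Phi$, and suppose $D$ has rank at least $r$ and degree $d<(r+1)\Phi$.
  Then $Ld<K$ and \eqref{eq:small} holds, so we may assume that $D$ is tame.
  We choose uncrowded levels $y_0,\ldots,y_r$ in turn,
  at pairwise distance at least $12L\Phi$,
  with $y_1$ at distance at least $14K$ from $y_0$.
  At each step, fewer than $8K$ residues are excluded as crowded
  and fewer than $28K$ as too close.
  So the choice is possible, since $n\ge36K$.

  Write $U_i=U(y_i)$.
  By Lemma~\ref{lem:place}, there are tame divisors $D_0$ and $D_1$ equivalent to $D$ such that
  \[
    D_0(U_i)\ge\Phi\ \text{ for } i\ne1,\qquad D_1(U_i)\ge\Phi\ \text{ for } i\ne0 .
  \]
  Call the intervals $U_i+pn$, $p\in\ZZ$, \emph{marked}.
  Any two marked intervals are at least $6L\Phi$ apart.
  Each of $D_0$ and $D_1$ has $r$ intervals modulo $n$ that carry $\Phi$ of its chips,
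  and its degree is less than $(r+1)\Phi$. This gives the following bound.
  \begin{enumerate}
    \item[($*$)] If an interval $I$ with $|I|\le n$ meets at most $j$
      of the $r$ intervals of $D_0$ modulo $n$, then $D_0(I)<(j+1)\Phi$.
      The same holds for $D_1$.
  \end{enumerate}

  Now write $D_1-D_0=\Delta f$, and let $I$ be a gap of $f$ that meets exactly $j$ marked intervals.
  By Lemma~\ref{lem:gap} and ($*$), $|I|<2(j+1)L\Phi$.
  If $j\ge2$, then also $|I|>6(j-1)L\Phi\ge2(j+1)L\Phi$, which is impossible.
  So every gap meets at most one marked interval and has fewer than $4L\Phi$ elements.

  We group the gaps into \emph{blocks}.
  The gaps that meet a given marked interval form one block,
  whose \emph{center} is the center of that interval.
  Every other gap is a block by itself, with any of its points as center.
  Each level of a block is within $7L\Phi$ of the center.
  The gain $D_1(I)-D_0(I)$ of a block $I$ is a multiple of $\Phi$, and ($*$) determines it.
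  \begin{itemize}
    \item If $I$ meets no marked interval, then both terms lie in $[0,\Phi)$, so the gain is $0$.
    \item If $I\supseteq U_i$ with $i\ge2$, then both lie in $[\Phi,2\Phi)$, so the gain is $0$.
    \item If $I\supseteq U_1$, then $D_1(I)\in[\Phi,2\Phi)$ and $D_0(I)\in[0,\Phi)$,
      so the gain is $\Phi$.
    \item If $I\supseteq U_0$, then in the same way the gain is $-\Phi$.
  \end{itemize}

  Let $s$ be the last level of a block.
  Then $s$ is regular and $(s,s+n]$ is a union of blocks.
  After translating each $y_i$ by a multiple of $n$, we may assume $U_i\subseteq(s,s+n]$.
  Replacing $h(x)$ by the center of its block, we get
  \[
    \Bigl|\sum_{x\in V(s,s+n]}h(x)\bigl(D_1(x)-D_0(x)\bigr)-(y_1-y_0)\Phi\Bigr|
    \le7L\Phi\cdot2d .
  \]
  By Lemma~\ref{lem:charge}, the sum is a multiple of $n\Phi$.
  Hence the distance between $y_0$ and $y_1$ is at most $14Ld<14K$, contrary to their choice.
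\end{proof}

\section{Rigidity}\label{sec:rigidity}

Every periodic graph satisfies the hypothesis of Theorem~\ref{thm:lower}, uniformly in the shift.

\begin{lemma}\label{lem:rigid}
  For every periodic graph $\tG$ there is an $L$
  such that $(\tG,\tau)$ is $L$-rigid for every shift $\tau$.
\end{lemma}
\begin{proof}
  Let $f$ be admissible, and let $u=f\circ\sigma-f$.
  In case (i) of Definition~\ref{def:rigid}, $u$ is $\tau$-invariant
  because $\tau$ commutes with $\sigma$.
  In case (ii), $u$ is constant near each end.
  So in both cases $\mathcal E=\sum_{xy\in E(\tG)}(u(x)-u(y))^2$ is a finite sum,
  and summation by parts gives
  \[
    \mathcal E=-\langle u,\Delta u\rangle
    =-\langle u,(\Delta f)\circ\sigma-\Delta f\rangle
    =-\langle u\circ\sigma^{-1}-u,\ \Delta f\rangle .
  \]
  The distance from $x$ to $\sigma^{-1}x$ is at most a constant $p$.
  Hence $(u(\sigma^{-1}x)-u(x))^2$ is at most $p$ times the part of $\mathcal E$
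  that comes from the ball of radius $p$ about $x$.
  Each edge lies in a bounded number of these balls,
  so $\|u\circ\sigma^{-1}-u\|_2^2\le C\mathcal E$ for an integer $C$ depending only on $\tG$.
  By the Cauchy--Schwarz inequality and \eqref{eq:l2l1},
  \[
    \mathcal E\le C\|\Delta f\|_2^2\le CB\|\Delta f\|_1 .
  \]
  Call a vertex \emph{bad} if $\Delta f$ is nonzero on it,
  or if it has a neighbor with a different value of $u$.
  Since $u$ and $\Delta f$ are integers, there are at most $(2CB+1)\|\Delta f\|_1$ bad vertices.

  Recall that $h\circ\sigma=h+c$.
  Let $X_t=V[t-R,t+R]$ with $R=2c+N$.
  Up to $\sigma$ there are only $c$ such sets.
  So there is an $R'\ge R$ such that, for every $t$,
  any two vertices of $X_t$ are joined by a path in $V[t-R',t+R']$.
  We claim that $t$ is regular if $V[t-R',t+R']$ contains no bad vertex.

  In that case $u$ has a constant value $a$ on $X_t$.
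  Then $f_0=f-(a/c)h$ satisfies $f_0(\sigma x)=f_0(x)$ for $x\in X_t$,
  so on $X_t$ it agrees with a $\sigma$-invariant function $f_1$.
  The set $V[t,t+c)$ meets every orbit of $\sigma$, and all its neighbors lie in $X_t$.
  On this set $\Delta f_1=\Delta f=0$, so $f_1$ is harmonic and therefore constant.
  Thus $f=(a/c)h+\beta$ on $X_t$.
  Since $X_t\supseteq V[t,t+2c)$, the differences of $h$ on $X_t$
  have greatest common divisor $1$.
  As $f$ is integer-valued, $a/c$ and $\beta$ are integers.
  This proves the claim, because $W_t\subseteq X_t$.

  So $f$ has at most $L\|\Delta f\|_1$ irregular levels, where $L=(2R'+1)(2CB+1)$.
  Any $L$ consecutive levels contain a vertex, since $L\ge c$.
\end{proof}

\begin{theorem}\label{thm:periodic}
  Let $\tG$ be a periodic graph with flux $\Phi$, and let $L$ be as in Lemma~\ref{lem:rigid}.
  If $r\ge1$ and $\tau$ is a shift by $n\ge36(r+1)L\Phi$, then
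  \[
    \gon_r(\tG/\langle\tau\rangle)\ge(r+1)\Phi ,
  \]
  with equality if every vertex of $\tG$ has a neighbor on another level.
\end{theorem}
\begin{proof}
  Combine Lemma~\ref{lem:rigid}, Theorem~\ref{thm:lower}(b) and Proposition~\ref{prop:upper}.
\end{proof}

\begin{example}
  The generalized Petersen graph $P(n,k)$ has vertices $u_i$ and $v_i$ for $i\in\ZZ/n\ZZ$,
  with $u_i\sim u_{i+1}$, $u_i\sim v_i$ and $v_i\sim v_{i+k}$.
  Letting $i$ range over $\ZZ$ gives a periodic graph
  with height function $h(u_i)=h(v_i)=i$ and flux $k^2+1$.
  Hence $\gon(P(n,k))=2(k^2+1)$ for each fixed $k$ and all large $n$.
\end{example}

\section{Circulants}\label{sec:circulants}

Let $F$ be a finite abelian group,
and let $S=-S$ be a finite generating set of $\ZZ\times F$ that does not contain $0$.
Let $\tG$ be the Cayley graph, in which $x\sim x+s$ for $s\in S$,
and let $\sigma$ be the translation by $(1,0)$.
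The first coordinate $h$ is a height function, and
\[
  B=|S|,\qquad N=\max_{s\in S}h(s),\qquad \Phi=\frac{|F|}2\sum_{s\in S}h(s)^2 .
\]
Every level contains a vertex, and every vertex has a neighbor on another level.
Let $\tau$ be the translation by any element with first coordinate $n\ge1$.
We write $\partial_sf(x)=f(x+s)-f(x)$.
The following is the discrete form of the classical identity between
the norms of the Hessian and of the Laplacian.

\begin{lemma}\label{lem:hessian}
  Every admissible $f$ satisfies
  \[
    \sum_{s,s'\in S}\|\partial_s\partial_{s'}f\|_2^2=4\|\Delta f\|_2^2 .
  \]
\end{lemma}
\begin{proof}
  The operators $\partial_s$ commute, the adjoint of $\partial_s$ is $\partial_{-s}$,
  and $\sum_{s\in S}\partial_{-s}\partial_s=-2\Delta$.
  In case (i) of Definition~\ref{def:rigid} we sum over a finite group.
  In case (ii) all second differences of $f$ have finite support.
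  In either case we may sum by parts to get
  \[
    \|\partial_s\partial_{s'}f\|_2^2
    =\langle\partial_{-s}\partial_s\partial_{-s'}\partial_{s'}f,\ f\rangle
    =\langle\partial_{-s'}\partial_{s'}f,\ \partial_{-s}\partial_sf\rangle .
  \]
  Now sum over $s$ and $s'$.
\end{proof}

\begin{lemma}\label{lem:cayley}
  The pair $(\tG,\tau)$ is $8N|S|$-rigid.
\end{lemma}
\begin{proof}
  Let $x,y\in W_t$, and write $y-x=s_1+\cdots+s_p$ with $s_i\in S$.
  These steps can be ordered so that the walk from $x$ to $y$ stays in $W_t$.
  While both upward and downward steps remain,
  take an upward step from a level at most $t$ and a downward step from a level above $t$.
  After that the level moves monotonically to $h(y)$.

  Suppose $\partial_s\partial_{s'}f=0$ on $W_t$ for all $s,s'\in S$.
  Following such walks shows that each $\partial_sf$ has a constant value $\alpha_s$ on $W_t$,
  and then that $f(y)-f(x)=\alpha_{s_1}+\cdots+\alpha_{s_p}$.
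  The case $x=y$ shows that $\alpha$ respects every relation among the generators.
  So $\alpha$ extends to a homomorphism $\ZZ\times F\to\ZZ$,
  which must be $mh$ for an integer $m$.
  Hence $t$ is regular.

  Second differences of $f$ are integers.
  By Lemma~\ref{lem:hessian} and \eqref{eq:l2l1},
  at most $4|S|\,\|\Delta f\|_1$ vertices carry a nonzero one when $f$ is admissible.
  Each vertex lies in $2N$ windows, so there are at most $8N|S|\,\|\Delta f\|_1$ irregular levels.
\end{proof}

\begin{proposition}\label{prop:cayley}
  The quotient $G=\tG/\langle\tau\rangle$ satisfies
  \[
    \min\Bigl\{\Phi,\ \frac n{64N|S|}\Bigr\}\le\gon(G)\le2\Phi ,
  \]
  and $\gon_r(G)=(r+1)\Phi$ whenever $n\ge288(r+1)N|S|\Phi$.
\end{proposition}
\begin{proof}
  Use Theorem~\ref{thm:lower} with $L=8N|S|$, and Proposition~\ref{prop:upper}.
\end{proof}

\begin{theorem}\label{thm:circulant}
  Let $J$ be a set of $k$ positive integers with $\gcd J=1$, and let $\Phi=\sum_{j\in J}j^2$.
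  For every $r\ge1$ and $n\ge576(r+1)k\Phi\max J$,
  \[
    \gon_r(\Ci_n(J))=(r+1)\sum_{j\in J}j^2 .
  \]
\end{theorem}
\begin{proof}
  Take $F=0$ and $S=J\cup-J$, so that $\tG$ is the graph of Example~\ref{ex:line}.
  Then $|S|=2k$ and $N=\max J$, and the quotient by the translation by $n$ is $\Ci_n(J)$.
  Proposition~\ref{prop:cayley} applies.
\end{proof}

The assumption on $\gcd J$ loses nothing.
If $\gcd J=g$, then $\Ci_n(J)$ is connected exactly when $g$ is prime to $n$,
and multiplication by $g$ is then an isomorphism from $\Ci_n(J/g)$ to $\Ci_n(J)$.
So the eventual gonality is $2g^{-2}\sum_{j\in J}j^2$.

\section{Harary Graphs}\label{sec:harary}

Let $k\ge1$, let $m\in\{2k,2k+1\}$, and let $n>m$.
The \emph{Harary graph} $H_{2k,n}$ is $\Ci_n(\{1,\ldots,k\})$.
For even $n$, the graph $H_{2k+1,n}$ is obtained from it by joining each $i$ to $i+n/2$.
Both are quotients of the kind considered in Section~\ref{sec:circulants}.
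For $m=2k$, take $F=0$ and $S=\{\pm1,\ldots,\pm k\}$, with the shift by $n$.
For $m=2k+1$, take $F=\ZZ/2\ZZ$,
let $S$ consist of $(\pm1,0),\ldots,(\pm k,0)$ and $\iota=(0,1)$,
and let $\tau$ be the translation by $(n/2,1)$.
The quotient map is then $(i,\epsilon)\mapsto i+\epsilon n/2$.
The span is $k$, and the flux is
\[
  \Phi=\frac{k(k+1)(2k+1)}6\ \text{ if } m=2k,\qquad
  \Phi=\frac{k(k+1)(2k+1)}3\ \text{ if } m=2k+1 .
\]
Here the rigidity constant can be chosen independently of $k$.

\begin{lemma}\label{lem:harary}
  In both cases, $(\tG,\tau)$ is $100$-rigid.
\end{lemma}
\begin{proof}
  Write $\partial_j$ for the difference along $(j,0)$, so that $\partial_0=0$.
  For any function $u$, the function $\partial_ju-\partial_{j-1}u$ is a translate of $\partial_1u$.
  So $\|\partial_1u\|_2^2\le2\|\partial_ju\|_2^2+2\|\partial_{j-1}u\|_2^2$, and summing gives
  \[
    k\|\partial_1u\|_2^2\le4\sum_{j=1}^k\|\partial_ju\|_2^2 .
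  \]
  Let $f$ be admissible.
  Applying this inequality to $u=\partial_1f$ and then to each $u=\partial_jf$, we get
  \[
    k^2\|\partial_1\partial_1f\|_2^2\le16\sum_{i,j=1}^k\|\partial_i\partial_jf\|_2^2
    \le16\|\Delta f\|_2^2 .
  \]
  The last step is Lemma~\ref{lem:hessian},
  in which each of these terms occurs four times, once for each choice of signs.
  Hence, by \eqref{eq:l2l1}, the function $w=f\circ\sigma-2f+f\circ\sigma^{-1}$
  is nonzero on at most $16(2k+1)k^{-2}\|\Delta f\|_1$ vertices.

  Suppose $w=0$ on $W_t$, and $\Delta f=0$ on the levels $t$ and $t+1$.
  Then $f$ is affine on the levels $[t-k,t+k+1]$ of each copy of $\ZZ$.
  If $m$ is even, this shows that $t$ is regular.
  If $m$ is odd, it gives $0=\Delta f(x)=f(x+\iota)-f(x)$ on the levels $t$ and $t+1$.
  So the affine functions on the two copies coincide, and again $t$ is regular.
  Each vertex lies in $2k$ windows, so the number of irregular levels is at most
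  \[
    \Bigl(\frac{32(2k+1)}k+2\Bigr)\|\Delta f\|_1\le98\|\Delta f\|_1 . \qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:harary}
  With $\Phi$ as above, every Harary graph $H_{m,n}$ satisfies
  \[
    \min\{\Phi,\ n/1600\}\le\gon(H_{m,n})\le\min\{2\Phi,\ n\},
  \]
  and $\gon_r(H_{m,n})=(r+1)\Phi$ whenever $n\ge7200(r+1)\Phi$.
  In particular, $\gon(H_{m,n})=2\Phi$ for $n\ge28800k^3$.
\end{theorem}
\begin{proof}
  The shift is by at least $n/2$.
  So the first two statements follow from Theorem~\ref{thm:lower} with $L=100$,
  Proposition~\ref{prop:upper}, and the bound $\gon(G)\le|V(G)|$.
  The last follows since $\Phi\le2k^3$.
\end{proof}

The gonality is less than $2\Phi$ for $n<2\Phi$, and $\Phi\ge k^3/3$.
So the true threshold has order $k^3$.
For $m=3$ and $m=4$ the eventual values are $4$ and $10$,
in agreement with \cite[Theorems~3.5 and~1.3]{Cenek}.
For $m=6$ the value is $28$, which is the case that could not be computed in~\cite[Section~4]{Cenek}.

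\section{Twisted Tori}\label{sec:tori}

Let $A$ be a finite abelian group of order $\nu$, generated by $s_1$ and $s_2$,
and suppose the four elements $\pm s_1,\pm s_2$ are distinct.
The Cayley graph $G$ of these elements is the \emph{twisted torus} $\ZZ^2/\Lambda$,
where $\Lambda=\{(x,y):xs_1+ys_2=0\}$.
Let $\lambda$ be a shortest nonzero vector of $\Lambda$.
Let $\ell$ be its Euclidean length and $g$ the greatest common divisor of its coordinates.
Since the four elements are distinct, $\ell>2$.

We first give a second upper bound, which is the better one when the torus is not long and thin.

\begin{lemma}\label{lem:tent}
  $\gon(G)\le20\nu/\ell$.
\end{lemma}
\begin{proof}
  Let $R=\lceil\ell\rceil-1$.
  For $z\in\ZZ^2$, let $\kappa(z)$ be the number of zero coordinates of $z$.
  Let $D(z)=2\kappa(z)$ if $\|z\|_1<R$, and $D(z)=0$ otherwise, so that $\deg D=4(2R-1)$.
  The function $-\|z\|_1$ has Laplacian $-2\kappa$.
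  So for $1\le t\le R$, the function $\varphi_t(z)=\max\{t-\|z\|_1,0\}$ satisfies
  \[
    \Delta\varphi_t(z)\ge\begin{cases}
      -2\kappa(z)&\text{if }\|z\|_1<t,\\
      1&\text{if }\|z\|_1=t,\\
      0&\text{if }\|z\|_1>t.
    \end{cases}
  \]
  Thus $D+\Delta\varphi_t$ is nonnegative and has a chip on every $z$ with $\|z\|_1=t$,
  while $D$ itself has a chip on the origin.
  Summing over the fibers of $\ZZ^2\to A$ commutes with $\Delta$.
  Hence the image of $D$ in $G$ can put a chip on any given vertex
  within distance $R$ of $0$, without creating debt.

  Let $X\subseteq A$ be a maximal set of vertices at pairwise distance more than $R$.
  Every vertex is within distance $R$ of $X$,
  so the sum of the translates of this divisor by $X$ has rank at least $1$.
  The balls of radius $\rho=\lfloor R/2\rfloor$ about the points of $X$ are disjoint.
  Since $2\rho<\ell$, each has $2\rho^2+2\rho+1\ge(R^2+1)/2$ vertices.
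  Therefore
  \[
    \gon(G)\le\frac{8(2R-1)\nu}{R^2+1}\le\frac{20\nu}{R+1}\le\frac{20\nu}\ell . \qedhere
  \]
\end{proof}

\begin{theorem}\label{thm:tori}
  Let $\mu=\min\{\ell^2/g,\ \nu/\ell\}$. Then
  \[
    \mu/256\le\gon(G)\le20\mu .
  \]
  If $\nu\ge2304\,\ell^3/g$, then $\gon(G)=2\ell^2/g$.
\end{theorem}
\begin{proof}
  Write $\lambda=g(b,-a)$ with $\gcd(a,b)=1$.
  The group $\ZZ^2/\ZZ\lambda$ is isomorphic to $\ZZ\times\ZZ/g\ZZ$,
  with first coordinate $h(x,y)=ax+by$.
  Let $S$ be the set of images of $\pm(1,0)$ and $\pm(0,1)$. Then
  \[
    |S|=4,\qquad N=\max\{|a|,|b|\}\le\ell/g,\qquad \Phi=g(a^2+b^2)=\ell^2/g .
  \]
  A shortest vector belongs to a basis $\lambda,\lambda'$ of $\Lambda$,
  and we may take $h(\lambda')>0$.
  Computing the determinant gives $\nu=g\,h(\lambda')$.
  So $G$ is the quotient by the translation by $\lambda'$, which is a shift by $\nu/g$.
  The theorem now follows from Proposition~\ref{prop:cayley} and Lemma~\ref{lem:tent}.
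\end{proof}

\begin{corollary}\label{cor:two}
  Let $a<b$ be coprime positive integers, and let $\Phi=a^2+b^2$.
  The gonality of $\Ci_n(\{a,b\})$ equals $2\Phi$ for $n\ge2304\,\Phi^{3/2}$,
  and is less than $2\Phi$ for $\Phi<n<\Phi^{3/2}/10$.
  Moreover, the largest gonality of a $4$-regular circulant on $n$ vertices has order $n^{2/3}$.
\end{corollary}
\begin{proof}
  Let $n>\Phi$.
  A vector $(x,y)$ with $ax+by\equiv0\pmod n$ is either a multiple of $(b,-a)$
  or has length at least $n/\sqrt\Phi>\sqrt\Phi$.
  So $\ell=\sqrt\Phi$ and $g=1$, and Theorem~\ref{thm:tori} gives the first statement.
  For the second, $\mu\le\min\{\ell^2,n/\ell\}\le n^{2/3}$ for every $4$-regular circulant.
  For $n\ge8$, the choice $a=1$ and $b=\lfloor n^{1/3}\rfloor$ makes $\mu$ of order $n^{2/3}$.
\end{proof}

The last graph has treewidth at most $2b\le2n^{1/3}$,
since deleting $b$ consecutive vertices leaves a graph of bandwidth at most $b$.
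So its gonality is at least a constant times the square of its treewidth.

For three or more jumps, our lower bound needs whole windows on which $f$ is affine.
It does not determine the order of the gonality for a general $J$
when $n$ is below the threshold of Theorem~\ref{thm:circulant}.

\noindent\textbf{Question.}
For fixed $k\ge3$, what is the order of the largest gonality
of a circulant with $n$ vertices and $k$ jumps?

\end{document}
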